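\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\V}{\mathscr{V}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\sS}{s\mathcal{S}}
\newcommand{\op}{^{\mathit{op}}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\real}[1]{\lVert #1\rVert}
\newcommand{\hoodot}{\mathbin{\overset{\mathbb{L}}{\odot}}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
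\newtheorem{exmp}[thm]{Example}
\newtheorem{ceg}[thm]{Counterexample}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\begin{document}

\title{Weighted homotopy colimits without cofibrancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Shulman proved that the enriched bar construction gives a derived
  functor of the weighted colimit, provided that the shape category
  satisfies a cofibrancy condition, that diagrams have objectwise good
  replacements, and that the enriching category is simplicial.  We
  show that a modified bar construction, in which an unenriched
  deformation is applied at every stage, does without these
  assumptions.  What it requires is that coproducts, tensors, and fat
  realizations be homotopical on a class of objects containing the
  values of enough free diagrams.  For chain complexes over any
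  commutative ring, for spaces, for symmetric spectra, and for limits
  of complexes of sheaves, this holds for \emph{every} small shape
  category.  A finite counterexample shows that some such requirement
  is necessary, even for enriched model categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A homotopy colimit can be described by a formula or by a universal
property.  The formula is a bar construction, whose filtration makes
it accessible to calculation.  The universal property says that it is
a left derived functor of the colimit.  Suppose that everything is
enriched over a monoidal category $\V$, so that the colimit
$G\odot_\D F$ of a diagram $F\colon\D\to\M$ depends on a weight
$G\colon\D\op\to\V$.  In this setting the agreement of the two
descriptions is the main theorem of Shulman's
paper~\cite[Theorem~13.7]{shulman}.  That theorem rests on three
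assumptions.
\begin{itemize}
\item The shape category $\D$ is \emph{good}, meaning that the bar
  construction $B(G,\D,F)$ behaves well on objectwise good $G$ and
  $F$.  In practice this is a cofibrancy condition on the hom-objects
  and unit maps of $\D$.
\item Diagrams and weights have functorial objectwise good
  replacements.
\item There is a strong monoidal left adjoint from simplicial sets to
  $\V$, and the resulting simplicial homotopy equivalences are weak
  equivalences.
\end{itemize}

The second assumption cannot usually be met by applying a cofibrant
replacement $Q$ objectwise.  Lack and
Rosick\'y~\cite[Proposition~A.1]{lr} showed that if a monoidal model
category with cofibrant unit has an enriched cofibrant replacement,
then all its objects are cofibrant.  The strongest positive results
we know are due to Vok\v{r}\'inek.  They concern \emph{locally flat}
$\D$, those for which tensoring with each hom-object preserves
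cofibrations and trivial cofibrations.  For such $\D$ he proved the
bar formula, on objectwise cofibrant inputs, over any cofibrantly
generated monoidal model category~\cite{vok12}, and he constructed
cofibrant replacements of diagrams in any enriched cofibration
category~\cite{vok15}.  Unenriched shapes are treated in great
generality in~\cite{rg} and~\cite{arakawa}.

The condition on $\D$ has remained, also in recent work such
as~\cite{leoncini}, and it is easy to see why.  Let $\V$ be chain
complexes of abelian groups, let $\D$ be the ring $\mathbb{Z}/4$, and
let $G=F=\mathbb{Z}/2$.  The simplicial bar construction is constant
at $\mathbb{Z}/2$, whereas
$\operatorname{Tor}^{\mathbb{Z}/4}_n(G,F)$ is nonzero for every
$n\geq0$.  Objectwise cofibrant replacement cannot repair this, since
no nonzero complex of $\mathbb{Z}/4$-modules is cofibrant over
$\mathbb{Z}$ (compare~\cite[\S1]{vok15}).

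Our goal is a comparison theorem which covers such shapes as well.
The idea is to apply $Q$ \emph{inside} the bar construction, once
after each tensor product.  When $\D$ has one object, this gives
\[
  [n]\longmapsto
  Q\big(\cdots Q(Q(QG\otimes\D)\otimes\D)\cdots\otimes\D\big)\odot F,
\]
with $n$ copies of $\D$.  There are face maps, although in general no
degeneracies, and they exist whether or not $Q$ is enriched.  We call
the fat realization of this object the \emph{interleaved bar
construction}.

The main result, Theorem~\ref{thm:main}, says that it computes the
derived functor of the weighted colimit.  Like Shulman's theorem, it
is stated for homotopical categories, with no cofibrations.  We
assume that $\V$ and $\M$ have classes of \emph{tame} objects, on
which coproducts, fat realizations, and tensors with good objects
preserve weak equivalences.  This has nothing to do with $\D$.  Of
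$\D$ we ask only that it be \emph{admissible}: tensoring a good
object with a hom-object must give a tame one.  Cofibrant objects in
a $\V$-model category are always tame, so locally cofibrant shapes
are admissible there.  But the tame class is often far larger, and
\emph{every} small $\V$-category is admissible in each of the
following situations.
\begin{itemize}
\item Colimits in any cocomplete dg-category over any commutative
  ring, with any localizing class of acyclic objects.  This includes
  unbounded complexes in any AB4 abelian category, and dually limits
  in the AB4* case.
\item Colimits of spaces and of symmetric spectra.
\item Limits of unbounded complexes of sheaves on any space, although
  products of sheaves need not be exact.
\end{itemize}

The same construction is a deformation for every cocontinuous
$\V$-functor on diagrams which behaves well on free diagrams
(Theorem~\ref{thm:derived}).  The derived weighted colimit is
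invariant under weak equivalences of shapes
(Theorem~\ref{thm:shape}), so it agrees with the classical bar
construction over a cofibrant model of $\D$ whenever there is one.
On the other hand, admissibility cannot simply be dropped:
Counterexample~\ref{ceg:finite} is a finite $\V$-model category in
which the weighted colimit has no absolute derived functor.

Several ingredients come from elsewhere.  When $Q$ is a comonad, the
resolution we use is a simplicial object which appears in the work of
Blumberg and Riehl on derived completions~\cite{br}, together with
its contraction; they credit Arone and Ching with related
observations.  Resolutions without degeneracies, built from a
coaugmented functor, were studied by Libman~\cite{libman}.  Putting
axioms on realization rather than on cofibrations is the approach of
Rodr\'iguez Gonz\'alez~\cite{rg}, and our use of acyclic objects is
modeled on cotriple homology~\cite{barrbeck}.  The work to be done is
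to show that the realization is a deformation for the weighted
colimit, even though $Q$ commutes with neither tensors nor colimits.

Two qualifications are in order.  For complexes of modules, and more
generally under the monoid axiom, projective resolutions over an
arbitrary $\D$ have long been available~\cite{keller,ss}.  In those
cases our contribution is the bar formula, and not the existence of a
derived functor.  Also, at the purely axiomatic level Shulman's
hypotheses do not formally imply ours, since he constrains only the
realizations of bar constructions.  However, his method for
verifying them in~\cite[\S23]{shulman} is to prove homotopy
invariance of coproducts and realizations in general, which is the
kind of statement we assume.

The paper has three parts.  In
\S\S\ref{sec:tame}--\ref{sec:derived} we develop the interleaved bar
construction for an abstract adjunction.  In
\S\S\ref{sec:weighted}--\ref{sec:shape} we specialize to weighted
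colimits.  The last part concerns examples: \S\ref{sec:examples}
verifies the hypotheses, \S\ref{sec:counter} gives the
counterexample, and \S\ref{sec:coherent} compares strict and homotopy
coherent diagrams in an arbitrary $\V$-model category.

Our notation follows~\cite{shulman}, and~\cite{kelly} is the
reference for enriched categories.  Model categories are bicomplete
with functorial factorizations, and monoidal and enriched model
categories satisfy the unit axioms of~\cite[ch.~4]{hovey}.  Results
about limits follow by replacing $\M$ with $\M\op$.

\section{Deformations and tame objects}
\label{sec:tame}

We first recall some language from~\cite{dhks}.  A \emph{homotopical
category} has a class of weak equivalences which contains the
identities and has the 2-out-of-6 property: when $cb$ and $ba$ are
weak equivalences, so are $a$, $b$, $c$, and $cba$.  A functor is
\emph{homotopical} if it preserves weak equivalences.  A \emph{left
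deformation} is an endofunctor $Q$ with a natural weak equivalence
$q\colon Q\to\Id$, and a full subcategory containing its image is a
\emph{left deformation retract}.

\begin{prop}[{\cite[\S41]{dhks}, \cite[\S2.2]{riehl}}]\label{prop:deform}
  If $\Phi\colon\M\to\N$ is homotopical on a full subcategory
  containing the image of a left deformation $Q$, then $\Phi Q$ is an
  \emph{absolute left derived functor} of $\Phi$.  That is, $\Phi q$
  exhibits the induced functor $\Ho\M\to\Ho\N$ as a right Kan
  extension of $\M\to\N\to\Ho\N$ along $\M\to\Ho\M$, and this Kan
  extension is preserved by every functor out of $\Ho\N$.
\end{prop}

Throughout, $\V$ is a bicomplete closed symmetric monoidal category
with unit $E$.  We write $\M_0$ for the underlying category of a
$\V$-category $\M$ and $\odot$ for its tensor.  The words
\emph{cocomplete} and \emph{cocontinuous} refer to all small weighted
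colimits.  Deformations are functors on $\M_0$ only.

We fix a colimit-preserving functor $|-|\colon\sS\to\V_0$ from
simplicial sets, not assumed monoidal, and a map $|\Delta^0|\to E$.
For a simplicial set $S$ we abbreviate $|S|\odot X$ to $S\odot X$.
The composite $|S|\to|\Delta^0|\to E$ gives a natural \emph{collapse
map} $S\odot X\to X$.

Let $\I$ be the opposite of the category of ordinals $[n]$, $n\geq0$,
and injective monotone maps, and let $\I_+$ be $\I$ with a terminal
object $-1$ adjoined.  A \emph{semisimplicial object} is a functor on
$\I$, and an \emph{augmented object} is a functor on $\I_+$; its map
$X_0\to X_{-1}$ is written $d_0$.  For a semisimplicial object $X$ in
a cocomplete $\V$-category, put
\[
  \real{X}=\int^{n\in\I}\Delta^n\odot X_n,
  \qquad
  \Cyl X=\int^{n\in\I}(\Delta^n\times\Delta^1)\odot X_n .
\]
The projection $\Cyl X\to\real{X}$ has two sections $i_0$ and $i_1$.
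If $X$ is augmented, then $\real{X}$ means the realization of its
restriction to $\I$, and the collapse maps induce
$\real{X}\to X_{-1}$.  Cocontinuous $\V$-functors preserve all of
this structure.

\begin{defn}\label{def:tame}
  Let $\M$ be a cocomplete $\V$-category such that $\M_0$ is a
  homotopical category with a left deformation $(Q,q)$.  A \emph{tame
  class} is a full subcategory $\M_t$, closed under isomorphism and
  containing the image of $Q$, with the following properties.
  \begin{itemize}
  \item[(T1)] Small coproducts of objects of $\M_t$ lie in $\M_t$,
    and small coproducts of weak equivalences in $\M_t$ are weak
    equivalences.
  \item[(T2)] Realization takes semisimplicial objects of $\M_t$ into
    $\M_t$, and takes levelwise weak equivalences between them to
    weak equivalences.
  \item[(T3)] For $Z\in\M_t$ and for $X$ a semisimplicial object of
    $\M_t$, the maps $\Delta^n\odot Z\to Z$ and $\Cyl X\to\real{X}$
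    are weak equivalences.
  \end{itemize}
  We call the objects of $\M_t$ \emph{tame}.
\end{defn}

Under Shulman's third assumption, the maps in (T3) are simplicial
homotopy equivalences, so (T3) is automatic.  The two examples to
keep in mind are the cofibrant chain complexes and the class of all
chain complexes.  It will be important that these two tame classes
can be used together.

\section{Exact semisimplicial objects}
\label{sec:exact}

In this section $\M$ is equipped with a tame class.  We need a way to
say that an augmented object is a homotopy colimit diagram.

\begin{defn}
  An augmented object $X$ of $\M$ is \emph{exact} if
  $\real{QX}\to QX_{-1}$ is a weak equivalence, where $Q$ is applied
  levelwise.
\end{defn}

\begin{lem}\label{lem:exact}
  Exact objects have the following properties.
  \begin{enumerate}
  \item A map between exact objects which is a weak equivalence in
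    all degrees $n\geq0$ is a weak equivalence in degree $-1$.
  \item If $X_n$ is tame for $n\geq0$, then $X$ is exact if and only
    if $\real{X}\to X_{-1}$ is a weak equivalence.
  \item Let $Z\colon\I\times\I_+\to\M_0$ have tame values.  If
    $Z_{k,\bullet}$ is exact for each $k\geq0$, then
    $n\mapsto\real{Z_{\bullet,n}}$ is exact.
  \end{enumerate}
\end{lem}
\begin{proof}
  For a map $f$ as in (1), $\real{Qf}$ is a weak equivalence by (T2),
  and in (2) so is $\real{q}\colon\real{QX}\to\real{X}$.  Both
  statements follow by 2-out-of-3.  For (3), the symmetry of $\V$
  gives an isomorphism
  \[
    \big\lVert n\mapsto\real{Z_{\bullet,n}}\big\rVert\cong
    \big\lVert k\mapsto\real{Z_{k,\bullet}}\big\rVert
  \]
  over $\real{Z_{\bullet,-1}}$.  The map from the right side to
  $\real{Z_{\bullet,-1}}$ is the realization of the maps
  $\real{Z_{k,\bullet}}\to Z_{k,-1}$, which are weak equivalences
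  between tame objects by (2).  Now apply (T2) and (2).
\end{proof}

The usual source of exactness is an extra degeneracy.  In our
situation the extra degeneracy will be defined only on a replacement
of the object we care about.  The 2-out-of-6 property shows that this
is enough.

\begin{lem}\label{lem:contract}
  Let $f\colon Y\to X$ be a map of augmented objects which is a weak
  equivalence in every degree $n\geq-1$.  Suppose that $X_n$ is tame
  for $n\geq0$ and $Y_n$ is tame for $n\geq-1$.  Suppose also that
  there are maps $s_n\colon Y_n\to X_{n+1}$, for $n\geq-1$,
  satisfying one of the following two systems of equations.
  \begin{itemize}
  \item[(a)] $d_0s_n=f_n$, and $d_{i+1}s_n=s_{n-1}d_i$ for
    $0\leq i\leq n$.
  \item[(b)] $d_{n+1}s_n=f_n$, and $d_is_n=s_{n-1}d_i$ for
    $0\leq i\leq n$.
  \end{itemize}
  Then $c\colon\real{X}\to X_{-1}$ is a weak equivalence.
\end{lem}
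\begin{proof}
  Consider the maps
  \[
    \real{Y}\xrightarrow{\ a\ }\Delta^0\odot Y_{-1}
    \xrightarrow{\ b\ }\real{X}\xrightarrow{\ c\ }X_{-1},
  \]
  where $a$ is induced by $\Delta^n\to\Delta^0$ and the augmentation
  of $Y$, and $b$ is induced by $s_{-1}$.  The composite $cb$ is the
  collapse map of $Y_{-1}$ followed by $d_0s_{-1}=f_{-1}$, so it is a
  weak equivalence.  By 2-out-of-6, it suffices to show that $ba$ is
  one too.

  Assume (a).  Define $h_n\colon\Delta^n\times\Delta^1\to\Delta^{n+1}$
  on vertices by $h_n(j,0)=0$ and $h_n(j,1)=j+1$.  Writing $\delta^i$
  for the cofaces, we have
  $h_n(\delta^i\times1)=\delta^{i+1}h_{n-1}$.  Together with
  $d_{i+1}s_n=s_{n-1}d_i$, this shows that the maps
  \[
    h_n\odot s_n\colon(\Delta^n\times\Delta^1)\odot Y_n
    \longrightarrow\Delta^{n+1}\odot X_{n+1}
  \]
  induce a map $H\colon\Cyl Y\to\real{X}$.  On $\Delta^n\times\{1\}$
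  the map $h_n$ is $\delta^0$, so $Hi_1=\real{f}$.  On
  $\Delta^n\times\{0\}$ it is constant at the vertex $0$, and
  $(d_1)^{n+1}s_n=s_{-1}(d_0)^{n+1}$, so $Hi_0=ba$.  Now $i_0$ and
  $i_1$ are weak equivalences by (T3), and $\real{f}$ is one by (T2).
  Hence so are $H$ and $ba$.

  In case (b), put $h_n(j,0)=j$ and $h_n(j,1)=n+1$ instead.  Then
  $h_n(\delta^i\times1)=\delta^ih_{n-1}$, and the resulting map $H$
  has $Hi_0=\real{f}$ and $Hi_1=ba$.  The conclusion is the same.
\end{proof}

A semisimplicial object $X$ has no natural augmentation to
$\real{X}$, since the evident cone commutes only up to homotopy.
This matters because an unenriched functor such as $Q$ can be applied
to a strict cone, but not to a homotopy.  The standard remedy is a
bar construction over $\I$.

For a semisimplicial object $X$ in any cocomplete $\V$-category, and
for $k\geq0$ and $n\geq-1$, let
\[
  Z_{k,n}=\coprod_{j_0\to\cdots\to j_k\to n}X_{j_0},
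  \qquad X'_n=\real{Z_{\bullet,n}} .
\]
The coproduct is over chains in $\I_+$ with all $j_r\in\I$.  The
$r$th face in the variable $k$ omits $j_r$, using $X_{j_0}\to X_{j_1}$
when $r=0$.  Thus $X'$ is an augmented object.  For $n\geq0$ the maps
$X_{j_0}\to X_n$ augment $Z_{\bullet,n}$, and give a semisimplicial
map $\pi_n\colon X'_n\to X_n$.  Cocontinuous $\V$-functors preserve
$X'$ and $\pi$.

\begin{lem}\label{lem:cone}
  If $X$ is levelwise tame, then $X'_n$ is tame for all $n\geq-1$,
  each $\pi_n$ is a weak equivalence, and $X'$ is exact.
\end{lem}
\begin{proof}
  Tameness follows from (T1) and (T2).  For $n\geq0$, appending the
  identity of $n$ to a chain gives maps satisfying
  Lemma~\ref{lem:contract}(b) for $Z_{\bullet,n}\to X_n$, with $f$
  the identity.  So $\pi_n$ is a weak equivalence.

  For fixed $k$, the augmented object $Z_{k,\bullet}$ is the
  coproduct, over chains $j_0\to\dots\to j_k$, of the copowers
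  $\I_+(j_k,-)\cdot X_{j_0}$.  By the Yoneda lemma,
  $\real{Z_{k,\bullet}}\to Z_{k,-1}$ is therefore the coproduct of
  the collapse maps $\Delta^{j_k}\odot X_{j_0}\to X_{j_0}$.  This is
  a weak equivalence by (T3) and (T1), so $X'$ is exact by parts (2)
  and (3) of Lemma~\ref{lem:exact}.
\end{proof}

\section{The interleaved bar construction}
\label{sec:bar}

Let $\M$ be equipped with a tame class, let $\A$ be a cocomplete
$\V$-category, and let $U\colon\A\to\M$ be a cocontinuous
$\V$-functor with a left $\V$-adjoint $L$ and unit $\eta$.  We call a
map in $\A$ a weak equivalence if its image under $U$ is one.

\begin{exmp}\label{eg:diagrams}
  Let $\D$ be a small $\V$-category with object set $O$.  The power
  $\M^O$ has the tame class $\M_t^O$, with $Q$ applied in each
  factor.  The forgetful functor $U\colon\M^\D\to\M^O$ is
  cocontinuous, and its left adjoint is
  \[
    (LX)(d)=\coprod_{c}\D(c,d)\odot X_c .
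  \]
  We write $\M_t^\D$ for the objectwise tame diagrams.
\end{exmp}

Put $P=LQU$, an endofunctor of $\A_0$, and let $p\colon P\to\Id$ be
$LqU$ followed by the counit.

\begin{defn}
  For $A\in\A$, let $\hB_\bullet A$ be the augmented object with
  \[
    \hB_nA=P^{n+1}A\quad(n\geq-1),\qquad d_i=P^i\,p\,P^{n-i}.
  \]
  The \emph{interleaved bar construction} is
  $\hB A=\real{\hB_\bullet A}$, with its map $\ep\colon\hB A\to A$.
\end{defn}

The face identities follow from the naturality of $p$.  When
$Q=\Id$, this is the fat realization of the usual bar resolution.
In the next theorem it is not even assumed that $P$ is homotopical.

\begin{thm}\label{thm:resolution}
  Suppose that $ULQX$ is tame for every $X\in\M$.  Then $(\hB,\ep)$
  is a left deformation of $\A_0$, and $U\hB A$ is tame for every
  $A$.
\end{thm}
\begin{proof}
  Let $X=U\hB_\bullet A$, so that $X_{n+1}=ULQX_n$ for $n\geq-1$.
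  Then $X_n$ is tame for $n\geq0$, and so is $U\hB A\cong\real{X}$.
  We apply Lemma~\ref{lem:contract}(a) to $q\colon QX\to X$, with
  \[
    s_n=\eta_{QX_n}\colon QX_n\longrightarrow ULQX_n=X_{n+1}.
  \]
  Naturality of $\eta$ and a triangle identity give $d_0s_n=q$.  The
  face $d_{i+1}$ on $X_{n+1}$ is $ULQ(d_i)$, so naturality of $\eta$
  also gives $d_{i+1}s_n=s_{n-1}Q(d_i)$.  Therefore
  $U\ep\colon\real{X}\to UA$ is a weak equivalence.
\end{proof}

This already supplies the objectwise replacements which are assumed
in~\cite[Theorem~13.7]{shulman}.

\begin{cor}\label{cor:objectwise}
  If $\D(c,d)\odot QX$ is tame for all $c,d\in\D$ and $X\in\M$, then
  $\M_t^\D$ is a left deformation retract of $\M^\D$, with
  deformation $\hB$.
\end{cor}
\begin{proof}
  By (T1), Theorem~\ref{thm:resolution} applies to
  Example~\ref{eg:diagrams}.
\end{proof}

\section{Derived functors via the interleaved bar construction}
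\label{sec:derived}

We keep the adjunction $L\dashv U$, and suppose now that $\M$ has two
tame classes $\M_Q\subset\M_t$ for the same deformation $Q$.  They
may coincide.  Let $\N$ be another $\V$-category with a tame class.

\begin{defn}
  A cocontinuous $\V$-functor $\Psi\colon\M\to\N$ is \emph{regular}
  if it is homotopical on $\M_Q$ and maps $\M_Q$ into $\N_t$.
\end{defn}

In particular, a regular endofunctor of $\M$ has only to map $\M_Q$
into $\M_t$.  It need not preserve $\M_Q$, and it need not be
homotopical on $\M_t$.  Tensoring chain complexes with $\mathbb{Z}/4$
is regular, and has neither of these stronger properties.

Given $\Phi\colon\A\to\N$, call an object $A$ \emph{$\Phi$-acyclic}
if $\Phi\ep\colon\Phi\hB A\to\Phi A$ is a weak equivalence.  Call it
\emph{free} if it is isomorphic to $LC$ for some $C\in\M_Q$.

\begin{thm}\label{thm:derived}
  Let $\Phi\colon\A\to\N$ be a cocontinuous $\V$-functor, and suppose
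  that $UL$ and $\Phi L$ are regular.  Then:
  \begin{enumerate}
  \item $\Phi$ is homotopical on the $\Phi$-acyclic objects;
  \item the realization of any levelwise free semisimplicial object
    of $\A$ is $\Phi$-acyclic; and
  \item $\Phi$ is homotopical on the full image of $\hB$, so that
    $\Phi\hB$ is an absolute left derived functor of $\Phi$.
  \end{enumerate}
\end{thm}

For the classical bar construction one proves (3) by moving the bar
construction across a tensor product.  That is not possible here,
since $\hB$ is not cocontinuous.  The following lemma is the
substitute.  Both lemmas assume the hypotheses of the theorem.

\begin{lem}\label{lem:preserve}
  The functors $\Phi\hB_k$, for $k\geq0$, and $\Phi\hB$ are
  homotopical and have tame values.  If $A$ is an augmented object of
  $\A$ such that $UA$ is exact, then $n\mapsto\Phi\hB A_n$ is exact.
\end{lem}
\begin{proof}
  If $\Psi$ is regular, then $\Psi Q$ is homotopical and has tame
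  values.  It also preserves exactness.  Indeed, if $X$ is exact,
  then $\real{QX}\to QX_{-1}$ is a weak equivalence, and it lies in
  $\M_Q$ by (T2) for $\M_Q$.  Applying $\Psi$ gives a weak
  equivalence $\real{\Psi QX}\to\Psi QX_{-1}$, so $\Psi QX$ is exact
  by Lemma~\ref{lem:exact}(2).

  Since
  \[
    \Phi\hB_k=(\Phi LQ)\,(ULQ)^k\,U,
  \]
  this functor is homotopical, has tame values, and takes $A$ to an
  exact object.  The same then holds for
  $\Phi\hB\cong\real{\Phi\hB_\bullet}$, by (T2) and
  Lemma~\ref{lem:exact}(3).
\end{proof}

Call a map $u$ in $\A$ a \emph{$\Phi$-equivalence} if both $Uu$ and
$\Phi u$ are weak equivalences.  Since $\Phi\hB$ is homotopical, the
source of a $\Phi$-equivalence is $\Phi$-acyclic if and only if its
target is.  By regularity, $L$ takes weak equivalences in $\M_Q$ to
$\Phi$-equivalences.

\begin{lem}\label{lem:free}
  Free objects are $\Phi$-acyclic.
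\end{lem}
\begin{proof}
  Let $C\in\M_Q$, and consider the maps
  \[
    u=Lq_C\colon LQC\to LC,\qquad
    v=LQ\eta_C\colon LQC\to LQULC=PLC .
  \]
  Then $u$ is a $\Phi$-equivalence, and $pv=u$ by naturality of $q$
  and a triangle identity.  Put $Y=\Phi\hB_\bullet LQC$ and
  $X=\Phi\hB_\bullet LC$, and for $n\geq-1$ put
  \[
    f_n=\Phi P^{n+1}u\colon Y_n\to X_n,\qquad
    s_n=\Phi P^{n+1}v\colon Y_n\to X_{n+1}.
  \]
  All these objects are tame and each $f_n$ is a weak equivalence, by
  Lemma~\ref{lem:preserve} for $n\geq0$ and by regularity of $\Phi L$
  for $n=-1$.  We have $d_{n+1}s_n=\Phi P^{n+1}(pv)=f_n$, and
  $d_is_n=s_{n-1}d_i$ for $i\leq n$ by naturality of $p$.  So
  Lemma~\ref{lem:contract}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
  Part (1) follows by 2-out-of-3, because $\Phi\hB$ is homotopical.

  For (2), let $A$ be levelwise free, and form $A'$ as in
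  \S\ref{sec:exact}.  The semisimplicial objects $UA$ and $\Phi A$
  are levelwise tame, and $U(A')\cong(UA)'$ and
  $\Phi(A')\cong(\Phi A)'$.  By Lemma~\ref{lem:cone}, both $UA'$ and
  $\Phi A'$ are exact with tame values, and each
  $\pi_n\colon A'_n\to A_n$ is a $\Phi$-equivalence.  Hence $A'_n$ is
  $\Phi$-acyclic for $n\geq0$, by Lemma~\ref{lem:free}.

  By Lemma~\ref{lem:preserve}, the maps
  $\Phi\ep\colon\Phi\hB A'_n\to\Phi A'_n$ form a map between exact
  objects.  It is a weak equivalence in degrees $n\geq0$, so by
  Lemma~\ref{lem:exact}(1) the object $A'_{-1}$ is $\Phi$-acyclic.
  Finally, both maps in
  \[
    \real{A}\xleftarrow{\ \real{\pi}\ }\real{A'}\longrightarrow A'_{-1}
  \]
  are $\Phi$-equivalences, the first by (T2) and the second by
  Lemma~\ref{lem:exact}(2).  Thus $\real{A}$ is $\Phi$-acyclic.

  For (3), note that $\hB_nA=L(QUP^nA)$ is free for every object $A$
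  and every $n\geq0$.  So $\hB A$ is $\Phi$-acyclic by (2), and we
  conclude by (1), Theorem~\ref{thm:resolution}, and
  Proposition~\ref{prop:deform}.
\end{proof}

\section{Weighted homotopy colimits}
\label{sec:weighted}

So far we have used no weak equivalences in $\V$.  To derive
$G\odot_\D F$ in both variables we need them, and they must be
compatible with the tensor.

\begin{defn}\label{def:base}
  We say that $\V$ is a \emph{tame base} if it is equipped with weak
  equivalences, a left deformation $Q$, and tame classes
  $\V_Q\subset\V_t$, such that $|\Delta^0|\in\V_Q$ and $\otimes$
  restricts to a homotopical functor $\V_Q\times\V_t\to\V_t$.  A
  \emph{tame $\V$-category} is then a $\V$-category $\M$ with a tame
  class such that $\odot$ restricts to a homotopical functor
  $\V_Q\times\M_t\to\M_t$.
\end{defn}

\begin{defn}\label{def:admissible}
  In this situation, a small $\V$-category $\D$ is \emph{admissible}
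  if
  \[
    K\otimes\D(c,d)\in\V_t\qquad\text{and}\qquad
    \D(c,d)\odot QX\in\M_t
  \]
  for all $c,d\in\D$, all $K\in\V_Q$, and all $X\in\M$.
\end{defn}

There is no condition on the unit maps of $\D$, and if all objects of
$\V$ and $\M$ are tame there is no condition at all.

We apply Example~\ref{eg:diagrams} both to $\M^\D$ and to
$\V^{\D\op}$.  For a weight $G$, the weights $G_n=P^nG$ are given
recursively by
\[
  G_0=G,\qquad G_{n+1}(c)=\coprod_dQ\big(G_n(d)\big)\otimes\D(c,d).
\]
For $K\in\V^O$, the Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
  LK\odot_\D F\cong\coprod_dK_d\odot F(d).
\end{equation}
Hence the \emph{two-sided interleaved bar construction}
$\hB(G,\D,F)=\hB G\odot_\D F$ is
\begin{equation}\label{eq:formula}
  \hB(G,\D,F)\cong
  \Big\lVert\, n\mapsto\coprod_dQ\big(G_n(d)\big)\odot F(d)\Big\rVert ,
\end{equation}
naturally in $G$ and $F$.  We write $\V_{\hB}^{\D\op}$ for the full
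image of $\hB$ on weights.  Here is the main theorem.

\begin{thm}\label{thm:main}
  Let $\V$ be a tame base, $\M$ a tame $\V$-category, and $\D$ an
  admissible small $\V$-category.
  \begin{enumerate}
  \item The functors $\hB$ are left deformations of $\V^{\D\op}$ and
    $\M^\D$, with values in $\V_t^{\D\op}$ and $\M_t^\D$.
  \item The weighted colimit
    $\odot_\D\colon(\V^{\D\op})_0\times(\M^\D)_0\to\M_0$ is
    homotopical on $\V_{\hB}^{\D\op}\times\M_t^\D$.  Therefore
    \[
      G\hoodot_\D F=\hB(G,\D,\hB F)
    \]
    is an absolute left derived functor of $\odot_\D$.
  \item If $F$ is objectwise tame, then for every weight $G$ the
    natural map $G\hoodot_\D F\to\hB(G,\D,F)$ is a weak equivalence.
  \item If in addition $G$ is objectwise in $\V_Q$ and each
    $-\otimes\D(c,d)$ preserves $\V_Q$, then $q$ induces a weak
    equivalence from $\hB(G,\D,F)$ to the fat realization
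    $\real{B_\bullet(G,\D,F)}$ of the classical bar construction.
  \end{enumerate}
\end{thm}
\begin{proof}
  Part (1) is Corollary~\ref{cor:objectwise}, applied to $\V$ and to
  $\M$.

  For the rest, $L\dashv U$ denotes the adjunction between $\V^O$ and
  $\V^{\D\op}$.  We claim that $UL$ is regular.  For $K\in\V_Q$ the
  object $K\otimes\D(c,d)$ is tame, so by (T3) its collapse map is a
  weak equivalence
  \[
    K\otimes\big(|\Delta^0|\otimes\D(c,d)\big)\longrightarrow
    K\otimes\D(c,d).
  \]
  Since $|\Delta^0|\otimes\D(c,d)$ is tame, the left side is
  homotopical in $K\in\V_Q$.  Hence so is the right side, and the
  claim follows from (T1).

  Now fix $F\in\M_t^\D$ and let $\Phi=-\odot_\D F$, a cocontinuous
  $\V$-functor.  By~\eqref{eq:yoneda}, Definition~\ref{def:base}, and
  (T1), the functor $\Phi L$ is regular.  So by
  Theorem~\ref{thm:derived}, $-\odot_\D F$ is homotopical on
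  $\V_{\hB}^{\D\op}$.  Next fix a weight $G$.  By~\eqref{eq:formula},
  Definition~\ref{def:base}, (T1), and (T2), the functor
  $\hB G\odot_\D-$ is homotopical on $\M_t^\D$.  A weak equivalence
  in a product category is a composite of one in each variable, so
  (2) follows from (1) and Proposition~\ref{prop:deform}.  Applying
  (2) to $\ep\colon\hB F\to F$ gives (3).

  For (4), observe that $B_n(G,\D,F)\cong\Phi(LU)^{n+1}G$, and that
  $U(LU)^nG$ lies in $\V_Q^O$ for all $n\geq0$.  The transformation
  $\theta=LqU\colon P\to LU$ commutes with the maps to $\Id$, so its
  horizontal powers $\theta^{n+1}\colon P^{n+1}G\to(LU)^{n+1}G$ form
  a semisimplicial map.  Moreover $\theta^{n+1}$ is $L$ applied to
  the map
  \[
    QUP^nG\xrightarrow{\ q\ }UP^nG\xrightarrow{\ U\theta^n\ }U(LU)^nG
  \]
  between objects of $\V_Q^O$.  By induction, starting from the
  identity $\theta^0$, each $\theta^{n+1}$ is therefore a
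  $\Phi$-equivalence.  The source and target of $\Phi\theta^{n+1}$
  are tame, so (T2) completes the proof.
\end{proof}

\begin{rem}
  Suppose that the hom-objects of $\D$ and the values of $F$ are
  tame.  Every tensor product in~\eqref{eq:formula} and in the
  definition of $G_n$ then pairs an object of $\V_Q$ with a tame
  object, and so represents a derived tensor product.  Thus the
  skeletal filtration of $\hB(G,\D,F)$ is built from the terms of the
  classical bar construction with every tensor product derived.
\end{rem}

If the weight is held fixed, we can interleave on the side of $F$
instead.  This requires no homotopical structure on $\V$.

\begin{cor}\label{cor:fixed}
  Let $\M$ have tame classes $\M_Q\subset\M_t$, and suppose that
  $\D(c,d)\odot-$ and $G(d)\odot-$ are regular for all $c$ and $d$.
  Then $G\odot_\D\hB(-)$ is an absolute left derived functor of
  $G\odot_\D-$.  In particular, if $\V$ is a tame base with
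  $\V_t=\V$, and $\M=\V$, this holds for every $\D$ and every $G$.
\end{cor}
\begin{proof}
  We have $G\odot_\D LX\cong\coprod_dG(d)\odot X_d$, so
  Theorem~\ref{thm:derived} applies by (T1).  The last statement
  follows from Definition~\ref{def:base} and symmetry.
\end{proof}

\section{Change of shape}
\label{sec:shape}

Another way to deal with a badly behaved $\D$ is to replace it by a
weakly equivalent $\V$-category with cofibrant hom-objects, if one
can be found.  We now show that this gives the same answer.  The
first step extends~\cite[Proposition~22.5]{shulman}, where both
shapes are required to be very good.

\begin{prop}\label{prop:shape}
  Let $\M$ have a tame class, and let $J\colon\C\to\D$ be an
  essentially surjective $\V$-functor between small $\V$-categories.
  Suppose that
  \[
    \C(c,c')\odot QX\longrightarrow\D(Jc,Jc')\odot QX
  \]
  is a weak equivalence between tame objects for all $c$, $c'$, and
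  $X$.  Then $\Lan_J\hB$ is homotopical, and the natural maps
  \[
    F\longleftarrow\hB F\longrightarrow J^*\Lan_J\hB F,
    \qquad
    \Lan_J\hB J^*F'\longrightarrow F'
  \]
  are weak equivalences for all $F\in\M^\C$ and $F'\in\M^\D$.  In
  particular, $J^*$ induces an equivalence of homotopy categories.
\end{prop}
\begin{proof}
  The map $\hB F\to F$ is a weak equivalence by
  Corollary~\ref{cor:objectwise}.  The unit of $\Lan_J\dashv J^*$ at
  a diagram $LQX$ has components
  \[
    \coprod_c\C(c,c')\odot QX_c\longrightarrow
    \coprod_c\D(Jc,Jc')\odot QX_c ,
  \]
  which are weak equivalences between tame objects.  Since
  $J^*\Lan_J$ is cocontinuous, the unit at $\hB F$ is a realization
  of such maps, so it is a weak equivalence by (T2).  Now $J^*$
  reflects weak equivalences, because $J$ is essentially surjective.
  It follows that $\Lan_J\hB$ is homotopical.  Finally, applying
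  $J^*$ to the last map in the statement and precomposing with the
  unit at $\hB J^*F'$ gives $\ep$.  So that map is a weak equivalence
  too.
\end{proof}

For weighted colimits we only need this proposition in $\V$.  Thus
the next theorem does not assume that $\M^\C$ and $\M^\D$ have
equivalent homotopy theories.

\begin{thm}\label{thm:shape}
  Let $\V$ be a tame base and $\M$ a tame $\V$-category.  Let
  $J\colon\C\to\D$ be an essentially surjective $\V$-functor between
  admissible $\V$-categories, such that
  $K\otimes\C(c,c')\to K\otimes\D(Jc,Jc')$ is a weak equivalence for
  all $K\in\V_Q$.  Then there is a natural isomorphism in $\Ho\M_0$
  \[
    J^*G\hoodot_\C J^*F\;\cong\;G\hoodot_\D F .
  \]
\end{thm}
\begin{proof}
  Both sides are homotopical, so we may assume that $F$, and hence
  $J^*F$, is objectwise tame.  Put $A=\Lan_{J\op}\hB J^*G$.  By
  Proposition~\ref{prop:shape} for $\V$ and $J\op$, the map $A\to G$
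  is a weak equivalence.  Left Kan extension takes the free weight on
  $(K_c)_c$ to the free weight on $(\coprod_{Jc=d}K_c)_d$, so $A$ is
  the realization of a levelwise free semisimplicial object.  By
  Theorem~\ref{thm:derived}(2), it is acyclic for $-\odot_\D F$.
  Therefore we have natural weak equivalences
  \[
    \hB J^*G\odot_\C J^*F\;\cong\;A\odot_\D F
    \longleftarrow\hB A\odot_\D F\longrightarrow\hB G\odot_\D F,
  \]
  and the result follows from Theorem~\ref{thm:main}(3).
\end{proof}

The condition on hom-objects holds, for instance, when the maps
$\C(c,c')\to\D(Jc,Jc')$ are weak equivalences between tame objects.

\section{How to prove tameness}
\label{sec:examples}

We now verify the hypotheses in the cases listed in the introduction.
If $\V$ is a monoidal model category, choose a Reedy cofibrant
replacement of the constant cosimplicial object at $E$.  Its
extension by colimits is a left Quillen functor
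$|-|\colon\sS\to\V_0$ with a weak equivalence $|\Delta^0|\to E$;
see~\cite[16.5.6]{hirschhorn}.  For chain complexes, spaces, and
symmetric spectra we use normalized chains, geometric realization,
and $\Sigma^\infty_+$.  In all cases $\V_Q$ consists of the cofibrant
objects.

\begin{prop}\label{prop:model}
  Any monoidal model category $\V$ is a tame base with $\V_t=\V_Q$.
  Any $\V$-model category is a tame $\V$-category whose tame objects
  are the cofibrant ones.
\end{prop}
\begin{proof}
  Let $Q$ be a cofibrant replacement.  Condition (T1) and the
  conditions on tensors follow from Ken Brown's lemma.  For cofibrant
  $Z$, the map $\Delta^n\odot Z\to Z$ is a weak equivalence by the
  unit axiom.

  Let $X$ be levelwise cofibrant and let $S$ be a simplicial set.
  Then $\int^n(\Delta^n\times S)\odot X_n$ is the colimit of its
  skeleta.  The $n$th skeleton is obtained from the previous one by a
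  pushout of
  \[
    (\partial\Delta^n\times S)\odot X_n\longrightarrow
    (\Delta^n\times S)\odot X_n ,
  \]
  which is a cofibration between cofibrant objects.  So the coend is
  cofibrant.  Such pushouts, and colimits of sequences of
  cofibrations between cofibrant objects, preserve weak
  equivalences~\cite[5.2.6 and 5.1.6]{hovey}.  Hence the coend is
  homotopical in both $S$ and $X$.  Taking $S=\Delta^0$ gives (T2),
  and the map $\Delta^1\to\Delta^0$ gives the rest of (T3).
\end{proof}

So in any $\V$-model category, Theorem~\ref{thm:main} applies
whenever tensoring with the hom-objects of $\D$ preserves cofibrant
objects in $\V$ and in $\M$.  To reach other shapes we enlarge the
tame classes.

Let $k$ be a commutative ring, and give the category $\Ch(k)$ of
unbounded complexes its projective model structure.  A cocomplete
$\Ch(k)$-category $\M$ has shifts and mapping cones, and its category
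$H_0\M$ of chain homotopy classes of maps is triangulated, with
coproducts.

\begin{prop}\label{prop:dg}
  Let $\mathcal{Z}$ be a triangulated subcategory of $H_0\M$ which is
  closed under isomorphisms and coproducts, and call a map of $\M_0$
  a weak equivalence if its cone lies in $\mathcal{Z}$.  Then $\M$ is
  a tame $\Ch(k)$-category with $\M_t=\M$, for any left deformation
  $Q$ (such as the identity).
\end{prop}
\begin{proof}
  Such a subcategory is thick, so the weak equivalences are the maps
  inverted in the Verdier quotient, and they satisfy 2-out-of-6.  The
  maps $|\Delta^n|\to k$ and $|\Delta^n\times\Delta^1|\to|\Delta^n|$
  are chain homotopy equivalences, the latter naturally in $n$.  So
  is every weak equivalence between cofibrant complexes.  This gives
  (T3), and shows that $K\odot X$ is homotopical in $K\in\V_Q$.

  Coproducts, realization, and $K\odot-$ commute with cones, so it
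  remains to show that they preserve $\mathcal{Z}$.  For coproducts
  this is assumed.  Suppose that $Y$ is the colimit of a sequence
  $0\to Y_0\to Y_1\to\cdots$ of maps which are split monomorphisms as
  graded maps, with cokernels in $\mathcal{Z}$.  Graded split exact
  sequences give exact triangles, so each $Y_n$ lies in
  $\mathcal{Z}$.  The graded split sequence
  \[
    0\to\textstyle\bigoplus_nY_n\to\bigoplus_nY_n\to Y\to0
  \]
  then shows that $Y\in\mathcal{Z}$.  If $X$ is levelwise in
  $\mathcal{Z}$, the skeletal filtration of $\real{X}$ is of this
  kind, with cokernels the shifts $X_n[n]$.  A cofibrant complex $K$
  is a retract of one with such a filtration whose cokernels are free
  with zero differential.  Tensoring that filtration with
  $Z\in\mathcal{Z}$ gives cokernels which are sums of shifts of $Z$,
  so $K\odot Z\in\mathcal{Z}$.
\end{proof}

This applies to quasi-isomorphisms of complexes in any $k$-linear AB4
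abelian category.  It also applies to the opposite of the category of
complexes in an AB4* one, and in particular to $\Ch(k)\op$.

\begin{prop}\label{prop:bases}
  The categories $\Ch(k)$, compactly generated spaces, and symmetric
  spectra of simplicial sets (with the stable model structure) are
  tame bases with $\V_t=\V$.
\end{prop}
\begin{proof}
  The class $\V_Q$ is tame by Proposition~\ref{prop:model}, and the
  case of $\Ch(k)$ follows from Proposition~\ref{prop:dg}.  In the
  other two cases the maps in (T3) are homotopy equivalences.  For
  spaces, products and coproducts preserve all weak homotopy
  equivalences, and so does the realization of semisimplicial
  spaces~\cite[Theorem~2.2]{erw}.

  For symmetric spectra, $QX\to X$ is a trivial fibration and hence a
  level equivalence.  Coproducts and realizations are formed
  levelwise in pointed simplicial sets, so they preserve level
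  equivalences.  Thus (T1) and (T2) follow from the cofibrant case.
  Smashing with a cofibrant spectrum preserves all stable
  equivalences~\cite[\S\S5.3--5.4]{hss}.  Comparing $K\wedge X$ with
  $K\wedge QX$ then shows that it is homotopical in $K\in\V_Q$ as
  well.
\end{proof}

\begin{cor}\label{cor:all}
  Let $\V$ be one of these three bases.  Let $\M$ be $\V$ itself, or
  a $\V$-model category in which every object is cofibrant, or (for
  $\V=\Ch(k)$) any category as in Proposition~\ref{prop:dg}.  Then
  for \emph{every} small $\V$-category $\D$, the interleaved bar
  construction~\eqref{eq:formula} is an absolute left derived functor
  of $\odot_\D$, with no replacement of $G$ or $F$.
\end{cor}
\begin{proof}
  All objects of $\V$ and $\M$ are tame, so parts (2) and (3) of
  Theorem~\ref{thm:main} apply.
\end{proof}

In our last example the tame class has to lie between the two
extremes.  Let $\M$ be the category of unbounded complexes of sheaves
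of $k$-modules on a topological space, with the quasi-isomorphisms.
We are interested in limits, so we look for a tame class in $\M\op$.
Products of sheaves need not be exact, so in general we cannot take
all objects.  If we take only the fibrant ones, then the cotensor
$\Hom(A,-)$ with a general complex $A$ does not preserve them.

Recall that a complex $J$ is \emph{K-injective} if $\M(Z,J)$ is
acyclic for every acyclic $Z$.  Quasi-isomorphisms between
K-injectives are chain homotopy equivalences.  The injective model
structure~\cite{hovey:sheaves} provides a functorial quasi-isomorphism
$F\to RF$ with $RF$ K-injective, which we take as our deformation.
Call a map a \emph{sectionwise equivalence} if it is a
quasi-isomorphism on sections over every open set; such a map is a
quasi-isomorphism.

\begin{prop}\label{prop:sheaves}
  The complexes which admit a sectionwise equivalence to a
  K-injective complex make $\M\op$ a tame $\Ch(k)$-category, and
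  every small $\Ch(k)$-category is admissible for it.  Thus the dual
  of Theorem~\ref{thm:main} computes derived weighted limits of
  complexes of sheaves over every shape.
\end{prop}
\begin{proof}
  If $F\to J$ is a sectionwise equivalence with $J$ K-injective, then
  $RF\to RJ\leftarrow J$ are chain homotopy equivalences, so
  $F\to RF$ is a sectionwise equivalence.  It follows that any
  quasi-isomorphism between complexes in our class is a sectionwise
  equivalence.

  The operations dual to those in Definitions~\ref{def:tame}
  and~\ref{def:base} are products, totalization, and $\Hom(K,-)$ for
  cofibrant $K$.  They are computed on sections.  By
  Proposition~\ref{prop:dg} for $\Ch(k)\op$, they preserve
  sectionwise equivalences, and the maps in (T3) and those induced by
  weak equivalences in $K$ are sectionwise equivalences.  They also
  preserve K-injectives, since they commute with $\M(Z,-)$ and
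  preserve acyclic complexes of modules.  Hence they preserve our
  class, and $\M\op$ is tame.

  Since $\V_t=\V$, admissibility only requires that $\Hom(A,J)$ be
  tame for any $A\in\Ch(k)$ and any K-injective $J$.  For an open set
  $W$, the functor of sections over $W$ has an exact left adjoint, so
  $J(W)$ is a K-injective complex of modules.  Therefore
  $\Hom(A,J)\to\Hom(QA,J)$ is a sectionwise equivalence, and its
  target is K-injective.
\end{proof}

\section{The need for admissibility}
\label{sec:counter}

After these examples, one might hope that weighted colimits in a
$\V$-model category are deformable for every $\D$.  This is false,
even when all objects of $\V$ are tame and all the categories
involved are finite.

We use a known kind of model structure; compare~\cite{salch}.  Let
$\iota$ be an interior operator on a finite lattice, so that $\iota$
is monotone and idempotent and $\iota u\leq u$.  Call $u\leq v$ a
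weak equivalence if $\iota u=\iota v$, and a cofibration if
$v=u\vee\iota v$, and call every map a fibration.  The trivial
cofibrations are the identities, and $u\leq u\vee\iota v\leq v$ is a
cofibration followed by a weak equivalence.  Given a square from a
cofibration $u\leq v$ to a weak equivalence $u'\leq v'$, we have
$v=u\vee\iota v\leq u'\vee\iota v'=u'$.  So this is a model
structure.  Dually, a closure operator gives a model structure whose
weak equivalences are the maps it inverts.

\begin{ceg}\label{ceg:finite}
  Let $\V$ be the chain $0<1<t$, with unit $1$, with $0$ absorbing,
  and with $t\otimes t=t$.  Give it the model structure of the
  interior operator which fixes $0$ and $1$ and sends $t$ to $1$.
  The only nonidentity cofibration is $0\to1$, the map from the
  initial object to the unit.  Hence $\V$ is a monoidal model
  category, and every model structure on a tensored and cotensored
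  $\V$-category is a $\V$-model structure.  Taking $|S|=1$ for
  nonempty $S$, we have $\real{X}=\Cyl X=X_0$.  Joins preserve weak
  equivalences, so $\V$ is a tame base with $\V_t=\V$.

  Let $\Lambda$ be the lattice of subsets of $\{a,b,y\}$.  Let
  $\kappa$ be the closure operator, and $\iota$ the interior
  operator, with the following fixed points:
  \[
    \kappa\colon\ \emptyset,\ \{y\},\ \{a,b\},\ \{a,b,y\};
    \qquad
    \iota\colon\ \emptyset,\ \{a,y\},\ \{b,y\},\ \{a,b,y\}.
  \]
  Let $\M=\Lambda\times\Lambda$, with the model structure of $\kappa$
  on the first factor and that of $\iota$ on the second.  Let $\V$
  act by
  \[
    0\odot m=(\emptyset,\emptyset),\qquad 1\odot m=m,\qquad
    t\odot(m_1,m_2)=(m_1\cup m_2,\,m_1\cup m_2).
  \]
  This action preserves joins in each variable, so $\M$ is a
  $\V$-model category.

  Let $\D$ have two objects, with $\D(c,c)=t$ and $\D(c,d)=0$ for
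  $c\neq d$.  A weight is a pair $G\in\{0,t\}^2$, and the only weak
  equivalences of weights are identities.  A diagram is a pair of
  diagonal elements $(u,u)$ and $(v,v)$ of $\M$, which we denote
  $F_{u,v}$.  For the weight $G^\top=(t,t)$ we have
  \[
    G^\top\odot_\D F_{u,v}=(u\cup v,\,u\cup v).
  \]

  We claim that $\odot_\D$ has no absolute total left derived
  functor.  Suppose that $\mathbf{L}$ is one.  The diagrams
  $F_{\{a\},\{y\}}$ and $F_{\{b\},\{y\}}$ both map by weak
  equivalences to $F_{\{a,b\},\{y\}}$.  So
  $m=\mathbf{L}(G^\top,F_{\{a\},\{y\}})$ admits maps in $\Ho\M_0$ to
  both $(\{a,y\},\{a,y\})$ and $(\{b,y\},\{b,y\})$.  The functor
  $(m_1,m_2)\mapsto\iota m_2$ descends to $\Ho\M_0$, so
  $\iota m_2\subset\{y\}$, and therefore $\iota m_2=\emptyset$.

  Now define two functors to the poset $\{0<1\}$.  Let
  $H(m_1,m_2)=1$ just when $\iota m_2\neq\emptyset$.  Let
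  $\Psi(G,F_{u,v})=1$ just when $G=G^\top$, $u$ meets $\{a,b\}$, and
  $y\in v$.  Both invert weak equivalences; for $\Psi$ this is
  because the conditions on $u$ and $v$ depend only on $\kappa u$ and
  $\kappa v$.  Also $\Psi\leq H\circ\odot_\D$.  By absoluteness,
  $H\mathbf{L}$ is the right Kan extension of $H\circ\odot_\D$, so
  $\Psi\leq H\mathbf{L}$.  But $\Psi(G^\top,F_{\{a\},\{y\}})=1$,
  while $H(m)=0$.

  This contradiction proves the claim.  By
  Proposition~\ref{prop:deform}, the functor $\odot_\D$ is not
  homotopical on any left deformation retract.
\end{ceg}

\section{Homotopy coherent diagrams}
\label{sec:coherent}

We end by showing that strict diagrams account for all homotopy
coherent ones.  Such rectification theorems are known for unenriched
diagrams in any model category~\cite[7.9.8]{cisinski}, and for
modules in a combinatorial monoidal model
category~\cite[4.3.3.17]{ha}.  We write $\A_\infty$ for the
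$\infty$-categorical localization of $\A_0$ at its weak equivalences.

Let $\V$ be a monoidal model category with cofibrant unit, let $\M$
be a $\V$-model category, and let $\V_Q$ and $\M_Q$ be their
cofibrant objects.  Let $\C$ be a small $\V$-category with object set
$O$ and cofibrant hom-objects.  Under matrix multiplication,
$\V_Q^{O\times O}$ is a monoidal category acting on $\M_Q^O$.  In it
$\C$ is a monoid, whose category of modules is $\M_Q^\C$.  The
product and the action are homotopical, and localization preserves
finite products~\cite[\S4.1.7]{ha}, so this structure passes to the
localizations.  Following the approach of Hinich~\cite{hinich}, we
define the $\infty$-category of \emph{homotopy coherent diagrams} to
be
\[
  \Coh(\C,\M)=\operatorname{LMod}_\C\big((\M_Q^O)_\infty\big).
\]
Localization induces a functor
$\Gamma\colon(\M_Q^\C)_\infty\to\Coh(\C,\M)$ over $(\M_Q^O)_\infty$.

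We use two known results.  The first is the dual
of~\cite[\S7.7]{cisinski}.  Suppose that a category of cofibrant
objects, in the sense dual to~\cite{brown}, has small coproducts, and
that these preserve cofibrations and trivial cofibrations.  Then its
localization is cocomplete.  A functor between two such categories
which preserves coproducts, cofibrations, trivial cofibrations, and
pushouts along cofibrations induces a cocontinuous functor.

The second is~\cite[4.7.3.16]{ha}.  Suppose that two
$\infty$-categories have geometric realizations, and have
conservative right adjoint functors to a third which preserve them.
Then a functor between the two, over the third, is an equivalence if
the induced comparison of free objects is an equivalence.

\begin{thm}\label{thm:rectify}
  In the above situation there are equivalences
  \[
    (\M^\C)_\infty\xleftarrow{\ \simeq\ }(\M_Q^\C)_\infty
    \xrightarrow[\ \simeq\ ]{\Gamma}\Coh(\C,\M).
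  \]
  If $J\colon\C\to\D$ satisfies the hypotheses of
  Proposition~\ref{prop:shape} for some tame class in $\M$, then also
  $(\M^\D)_\infty\simeq\Coh(\C,\M)$.
\end{thm}
\begin{proof}
  Homotopical functors which are inverse up to zigzags of natural
  weak equivalences induce equivalences of localizations.  So the
  first equivalence follows from Corollary~\ref{cor:objectwise} and
  Proposition~\ref{prop:model}, and the last statement will follow
  from Proposition~\ref{prop:shape}.

  With the objectwise cofibrations, $\M_Q^\C$ and $\M_Q^O$ are
  categories of cofibrant objects; cylinders are obtained by
  tensoring with a cylinder for $E$.  The first result above applies
  to them and to $U$.  Hence both localizations are cocomplete and
  $U_\infty$ is cocontinuous.  By Brown's calculus of fractions,
  every map in $(\M_Q^\C)_\infty$ is equivalent to a map of
  $\M_Q^\C$.  A map in a model category which becomes invertible in
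  the localization is a weak equivalence, so $U_\infty$ is
  conservative.  The functors $L$ and $U$ restrict to an adjunction
  of homotopical functors between $\M_Q^O$ and $\M_Q^\C$, so
  $L_\infty\dashv U_\infty$.

  The action of $\C$ on $(\M_Q^O)_\infty$ is the cocontinuous functor
  $U_\infty L_\infty$.  Therefore the forgetful functor from
  $\Coh(\C,\M)$ is conservative and creates colimits, and its left
  adjoint is given by this action~\cite[\S\S4.2.3--4.2.4]{ha}.  In
  particular $\Gamma L_\infty X$ is the free module on $X$.  By the
  second result above, $\Gamma$ is an equivalence.
\end{proof}

The first statement of this theorem could also be obtained from the
replacements of~\cite{vok15}.  The second applies to shapes such as
$\mathbb{Z}/4$, over which no objectwise cofibrant replacements
exist.

\end{document}
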